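\documentclass[10pt,a4paper]{article}

\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[algosection,algoruled,vlined]{algorithm2e}
\SetEndCharOfAlgoLine{}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\Oh}[1]{\mathcal{O}(#1)}
\newcommand{\M}{\mathcal{M}}
\newcommand{\join}{\mathbin{\square}}
\DeclareMathOperator{\cc}{cc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{observation}[theorem]{Observation}
\newtheorem{lemma}[theorem]{Lemma}

\SetKwFunction{Enumerate}{Enumerate}
\SetKwFunction{Trim}{Trim}
\SetKwFunction{Main}{Main}
\SetKwProg{myproc}{Procedure}{}{}

\title{A simple proof that perfect bipartite matchings\\ can be enumerated in constant amortized time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fink proved that the perfect matchings of a bipartite graph $G=(V,E)$ can be enumerated in constant amortized time and $\Oh{|V|^2}$ space, each matching being presented as a binary tree.
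We give a simpler algorithm with a short, self-contained analysis.

The main change is that parallel edges are never merged.
Trimming then takes linear time, no arithmetic circuit has to be traversed, and the dimension of the perfect matching polytope serves as the potential.
A good split of the matchings is read off a spanning tree.
\end{abstract}

\section{Introduction}

A \emph{perfect matching} of a graph $G=(V,E)$ is a set of edges that covers each vertex exactly once.
We write $\M(G)$, or just $\M$, for the set of perfect matchings of $G$, and we study how fast $\M$ can be listed when $G$ is bipartite.

\medskip
\textbf{Optimization and Counting.}
One perfect matching of a bipartite graph can be found in time $|E|^{1+o(1)}$ by the flow algorithm of Chen et al.~\cite{chen} or its deterministic version~\cite{brand}.
Computing $|\M|$ is \#P-complete~\cite{valiant}.

\medskip
\textbf{Enumeration of Perfect Matchings.}
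Itai, Rodeh and Tanimoto~\cite{itai} and Fukuda and Matsui~\cite{fukuda} list $\M$ in time $\Oh{|E|}$ per matching.
Uno reduced this to $\Oh{|V|}$~\cite{uno97} and then to $\Oh{\log|V|}$~\cite{uno01}.
Fink~\cite[Theorem 1.1]{fink} reached constant amortized time: his algorithm takes total time $\Oh{|\M|+|V|^2+|E|^{1+o(1)}}$ and space $\Oh{|V|^2}$.
We know of no other proof of this result.

Fink also showed that such a bound is impossible if the current matching must be kept in an array.
His algorithm instead \emph{visits} a matching by providing a pointer to a \emph{visiting tree}.
This is a rooted tree in which every inner node has two children and whose leaves are the edges of the matching.
The time that the user spends reading the tree is not counted.

\medskip
\textbf{Our Contributions.}
We prove Fink's theorem with the same form of output, and without the term $|V|^2$ in the running time.

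\begin{theorem}\label{thm:main}
Given a simple bipartite graph $G=(V,E)$ and one of its perfect matchings, all its perfect matchings can be enumerated, as visiting trees, in time $\Oh{|\M|+|E|}$ and space $\Oh{|V|^2}$.
Including the search for the first matching, the total time is $\Oh{|\M|+|V|+|E|^{1+o(1)}}$.
\end{theorem}

The first matching is treated exactly as in~\cite{fink}.
It comes from one preliminary call to the flow algorithm, which also detects the case $\M=\emptyset$, and the space bound refers to the enumeration that follows this call.

\medskip
\textbf{Algorithmic Techniques.}
The outline of the algorithm is inherited.
Alternating between splitting the set of matchings and trimming the graph is due to Uno~\cite{uno01}, as is the use of $|E|-|V|+2$ as a lower bound on $|\M|$ in the analysis.
From Fink~\cite{fink} we take the contraction of all vertices of degree two, the product nodes that record it, and the aim of finding a split that raises a potential by $\Omega(|E|)$.
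Like him, we search for this split among the strong components that remain after one edge is fixed.

Fink merges the parallel edges created by contraction, so that one edge stands for many partial matchings.
We keep them, and we choose the split differently.
This simplifies each of the three parts of the proof.
\begin{itemize}
\item \emph{Visiting.} An edge stands for one partial matching, and a visit creates at most three nodes.
The union nodes of~\cite{fink} disappear, together with the algorithm that traverses the circuit and its amortized analysis.
\item \emph{Trimming.} Contraction never lowers a degree, so one pass over each side of the graph suffices.
This is essentially the first of Fink's two phases.
The second phase, with its delayed updates and adjacency matrix, is not needed.
\item \emph{Splitting.} The potential in~\cite{fink} is a product of weighted edge counts, and estimating it requires a description of the components of both subproblems.
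Our potential is a rank, so it can be bounded from below by exhibiting independent matchings (Lemma~\ref{lem:labels}).
One argument about paths (Lemma~\ref{lem:core}) then replaces the $\M^+$-minimal edges, the ideals and the systems of inequalities in~\cite[Sections 4--6]{fink}.
\end{itemize}

Section~\ref{sec:overview} describes the algorithm and derives Theorem~\ref{thm:main} from Lemmas~\ref{lem:split}, \ref{lem:trim} and~\ref{lem:memory}.
The remaining sections prove these lemmas.

\section{Overview of the algorithm}\label{sec:overview}

We denote the input graph by $G^\star$.
Every other graph is bipartite with sides $X$ and $Y$, may have parallel edges, and is given together with a perfect matching $M$.
Degrees count parallel edges.
An edge is \emph{allowed} if it lies in some perfect matching, and $G^b$ is the spanning subgraph of $G$ formed by the allowed edges.

\medskip
\textbf{Trimmed graphs.}
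A \emph{bundle} consists of two vertices joined by at least two edges.
A graph is \emph{trimmed} if all its edges are allowed and each component is a bundle or has minimum degree at least three.
It is \emph{terminal} if it is a single bundle or has no vertices.
In the latter case its only perfect matching is the empty one.

\medskip
\textbf{Encoding.}
We use binary trees whose leaves are edges of $G^\star$.
The \emph{product} $S\join S'$ of two trees is a new node with children $S$ and $S'$.
If one factor is empty, the product is just the other factor.
Nodes are never modified, so trees can share subtrees and a product takes constant time.

Every edge of an intermediate graph $G$ is an edge of $G^\star$, and its two ends in $G^\star$ are called \emph{ports}.
For each port $p$ we store a vertex $\varphi(p)$ of $G$ and a tree $\tau(p)$.
An edge $e$ with ports $p,p'$ joins $\varphi(p)$ and $\varphi(p')$ in $G$, and it stands for the tree
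\[
\eta(e)=(\tau(p)\join e)\join\tau(p'),
\]
which is built only when needed.
We store one more tree $\rho$.
A perfect matching $N$ of $G$ \emph{encodes} the multiset of leaves of $\rho$ and of the trees $\eta(e)$, $e\in N$.
In $G^\star$, the map $\varphi$ is the identity and all stored trees are empty, so each perfect matching encodes itself.

\medskip
\textbf{Potential analysis.}
The \emph{potential} $\Phi(G)$ is the largest number of perfect matchings of $G$ whose incidence vectors are affinely independent.
In particular, $1\le\Phi(G)\le|\M(G)|$.

A \emph{split} of a trimmed graph $G$ is a partition of the edges at one vertex into non-empty sets $A$ and $B$.
Then $\M(G)$ is the disjoint union of the non-empty sets $\M(G-A)$ and $\M(G-B)$.
The \emph{split on an edge} $e$ is the split at its end in $X$ with $A=\{e\}$.
The \emph{gain} of a split is
\[
\gamma=\Phi(G-A)+\Phi(G-B)-\Phi(G).
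\]
The gain is non-negative, because subsets of an affinely independent set are affinely independent.

\medskip
\textbf{The algorithm.}
Algorithm~\ref{alg:main} uses two linear-time subroutines.
The first is \Trim (Lemma~\ref{lem:trim}), which turns a graph into a trimmed one with the same potential and the same encoded matchings.
The second (Lemma~\ref{lem:split}) takes a trimmed non-terminal graph $G$ with $m$ edges and finds a split of one of two types:
\begin{enumerate}
\item[(I)] its gain $\gamma$ satisfies $m\le 72(\gamma+1)$; or
\item[(II)] $G$ is connected, and some component of \Trim{$G-B$} is a bundle with more than $m/2$ edges.
\end{enumerate}

\begin{algorithm}[ht]
\caption{Enumeration of perfect matchings.}\label{alg:main}
\myproc{\Enumerate{a trimmed graph $G$}}{
  \uIf{$G$ has no vertices}{visit $\rho$\;}
  \uElseIf{$G$ is a bundle}{visit $\rho\join\eta(e)$ for each edge $e$ of $G$\;}
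  \Else{
    find a split $A,B$ by Lemma~\ref{lem:split}\;
    \Enumerate{\Trim{$G-A$}}\;
    \Enumerate{\Trim{$G-B$}}\;
  }
}
\myproc{\Main{$G^\star$}}{
  \Enumerate{\Trim{$G^\star$}}\;
}
\end{algorithm}

\medskip
\textbf{Summary.}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\M=\M(G^\star)$.
Splitting partitions the encoded matchings and trimming preserves them, so each member of $\M$ is visited exactly once.
A visited structure is indeed a tree: a node reached along two routes would give a repeated edge in the encoded multiset, which is a matching.

By Lemma~\ref{lem:memory}, the algorithm needs space $\Oh{|V|^2}$ and starts in time $\Oh{|E|}$, and a call on a graph with $m$ edges takes time $\Oh{m+1}$ apart from its recursive calls.
Call $m$ the \emph{size} of the call.
Every terminal call visits a matching, so there are at most $|\M|$ terminal calls and fewer than $|\M|$ others.
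It remains to bound the total size.

A terminal call of size $m$ visits at least $m$ matchings, so terminal calls have total size at most $|\M|$.

Trimming preserves $\Phi$, so the gains of all splits telescope:
\[
\sum\gamma=\sum_{G\text{ terminal}}\Phi(G)-\Phi(G^\star)\le|\M|.
\]
Hence calls of type (I) have total size at most $72(|\M|+|\M|)=144|\M|$.

A call of type (II) has a child of more than half its size whose graph has a bundle as a component.
This child is terminal or disconnected, and in the second case it has type (I).
Different calls have different children, so calls of type (II) have total size at most $2(|\M|+144|\M|)$.
\end{proof}

\section{Preliminaries}

The facts in this section are standard; see~\cite{itai,lp}.
For a perfect matching $M$ of $G$, let $D(G,M)$ be the following digraph on $X$.
Each edge $xy\notin M$ with $x\in X$ becomes an arc from $x$ to the vertex that $M$ matches to $y$.
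We identify the edge with the arc.
Parallel arcs and loops may occur, and a loop counts as a cycle.
Paths and cycles in digraphs are directed and repeat no vertex.
If $xy\in M$, then $x$ has out-degree $\deg x-1$ and in-degree $\deg y-1$.

\begin{lemma}\label{lem:digraph}
The map $N\mapsto N\setminus M$ is a bijection from $\M(G)$ to the families of vertex-disjoint cycles of $D(G,M)$.
The matching $N$ contains the edge of $M$ at $x$ exactly when no cycle of its family passes through $x$.
An arc is allowed exactly when it lies inside a strong component, and the strong components correspond to the components of $G^b$.
Both $G^b$ and a perfect matching containing a given allowed edge can be found in linear time.
\end{lemma}
\begin{proof}
The perfect matchings are obtained from $M$ by switching along vertex-disjoint $M$-alternating cycles, and these cycles correspond to the cycles of $D(G,M)$.
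An arc lies on a cycle exactly when it lies inside a strong component.
Strong components~\cite{tarjan} and a cycle through a given arc are found in linear time.
\end{proof}

Let $\cc(G)$ denote the number of components of $G$.

\begin{lemma}\label{lem:dim}
We have $\Phi(G)=|E(G^b)|-|V(G)|+\cc(G^b)+1$.
In particular, the gain of a split can be computed in linear time.
\end{lemma}
\begin{proof}
By Birkhoff's theorem (see~\cite{lp}), the convex hull of the perfect matchings consists of the non-negative vectors on $E(G^b)$ whose entries sum to one at every vertex.
The average of all perfect matchings is strictly positive.
So the dimension $\Phi(G)-1$ of the hull equals $|E(G^b)|$ minus the rank of the incidence matrix of $G^b$.
As $G^b$ is bipartite, this rank is $|V(G)|-\cc(G^b)$.
\end{proof}

\begin{observation}\label{obs:single}
If a vertex $x$ has only one neighbor $y$ in $G^b$, then every perfect matching matches $x$ to $y$, and so $x$ and $y$ form a component of $G^b$.
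\end{observation}

\section{A removable edge and its labels}\label{sec:labels}

In this section $G$ is connected, trimmed and non-terminal, and it has $m$ edges.
Thus $D(G,M)$ is strongly connected with all in-degrees at least two, and $\Phi(G)=m-|V(G)|+2$.

\begin{lemma}\label{lem:removable}
An edge $\pi$ with $\Phi(G-\pi)=\Phi(G)-1$ can be found in time $\Oh m$.
\end{lemma}
\begin{proof}
Take a spanning out-tree and a spanning in-tree of $D(G,M)$ with a common root.
Together they have at most $2|X|-2$ arcs, while $D(G,M)$ has at least $2|X|$.
Let $\pi$ be an arc in neither tree.
Then $D(G-\pi,M)$ is strongly connected, and Lemmas~\ref{lem:digraph} and~\ref{lem:dim} apply.
\end{proof}

Let $v$ be the end of $\pi$ in $X$, and let $G^+$ arise from $G$ by deleting the other edges at $v$.
The split on $\pi$ has gain
\[
\gamma_0=\Phi(G^+)-1.
\]
This split is the first of two candidates.
We now develop a way to bound the gain of the second.

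Change $M$ so that $\pi\in M$.
Obtain a digraph $D$ from $D(G,M)$ by replacing $v$ with a vertex $s$, which takes its outgoing arcs, and a vertex $t$, which takes its incoming arcs.
Cycles through $v$ become $s$--$t$ paths.
Hence a perfect matching that avoids $\pi$ is the same thing as an $s$--$t$ path together with a possibly empty family of cycles of $D$, all vertex-disjoint.
Every vertex of $D$ is reachable from $s$ and reaches $t$.

An arc of $D$ is \emph{external} if it joins different strong components of $D$.
The head of an external arc does not reach its tail.
Therefore:
\begin{equation}\label{eq:external}
\text{if $(a,b)$ is external, every path ending at $a$ is disjoint from every path starting at $b$.}
\end{equation}

For each strong component other than $\{s\}$ and $\{t\}$, mark one arc that leaves it.
The unmarked external arcs are called \emph{labels}, and $L$ is the set of labels.
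For each label $f=(a,b)$, fix a $b$--$t$ path $Q_f$ that contains no label; to obtain one, leave every component by its marked arc.
These paths are used only in the analysis.

A perfect matching \emph{ends with} $f$ if it avoids $\pi$ and $f$ is the last label on its $s$--$t$ path.
By~\eqref{eq:external}, for \emph{every} $s$--$a$ path $P$ the concatenation $PfQ_f$ is a path, and so it is a perfect matching that ends with $f$.
A split $A,B$ \emph{doubles} $f$ if both $G-A$ and $G-B$ have a perfect matching that ends with $f$.

\begin{lemma}\label{lem:labels}
There are $|L|=\Phi(G)-\gamma_0-1$ labels.
A split that doubles $\ell$ labels has gain at least $\ell-\gamma_0-1$.
\end{lemma}
\begin{proof}
Suppose that $D$ has $k$ strong components besides $\{s\}$ and $\{t\}$, and hence $|L|+k$ external arcs.
The strong components of $D(G^+,M)$ are these $k$ components and $\{v\}$.
So the allowed edges of $G^+$ are all edges of $G$ except the external arcs, and Lemma~\ref{lem:dim} gives
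\[
\gamma_0+1=\Phi(G^+)=(m-|L|-k)-|V(G)|+(k+1)+1=\Phi(G)-|L|.
\]

Order the strong components topologically, and sort the labels by the components of their tails.
Cycles contain no labels, so a matching that ends with $f$ contains $f$ and no later label.
Matchings that end with distinct labels are therefore linearly independent.
Every label ends a matching in at least one of $G-A$ and $G-B$, and $\ell$ labels do so in both.
Hence $\Phi(G-A)+\Phi(G-B)\ge|L|+\ell=\Phi(G)+\ell-\gamma_0-1$.
\end{proof}

\section{Constructing the split}

The next lemma is the core of the proof.
Its third case uses an idea from~\cite[Lemmas 6.2 and 6.3]{fink}: if two arcs enter a component, give one to $A$ and one to $B$.

\begin{lemma}\label{lem:core}
Let $G$ be a connected, trimmed, non-terminal graph with $m$ edges in which every vertex of $X$ has degree at most $3m/4$.
Then a split of type (I) can be found in time $\Oh m$.
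\end{lemma}
\begin{proof}
We use the notation of Section~\ref{sec:labels}.
Let $\Delta$ be the largest degree in $X$, attained at a vertex $w$, and put $q=(\Phi(G)-\Delta)/2$.
All degrees are at least three, so
\[
2q=m-2|X|+2-\Delta=\sum_{u\in X\setminus\{w\}}(\deg u-2)\ge\frac{m-\Delta}{3}\ge\frac{m}{12}.
\]
We shall find a split that doubles at least $q-\gamma_0-1$ labels.
By Lemma~\ref{lem:labels}, its gain $\gamma$ satisfies $\gamma+2\gamma_0+2\ge q$.
Hence $\max\{\gamma,\gamma_0\}+1\ge q/3\ge m/72$, and we return this split or the split on $\pi$, whichever has the larger gain.

Let $T$ be any spanning out-tree of $D-t$ rooted at $s$.
Let $P_u$ be the $s$--$u$ path in $T$, and let $T_u$ be the vertex set of the subtree rooted at $u$.
Call $u$ \emph{heavy} if at most $q$ labels have their tail outside $T_u$.
The root is heavy, so there is a heavy vertex $x$ with no heavy child.
Let $L_x$ be the set of labels with tail in $T_x\setminus\{x\}$.
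At most $\Delta-1$ arcs leave $x$, so
\[
|L_x|\ge|L|-q-(\Delta-1)=q-\gamma_0.
\]
In Cases 1 and 3 below we double all of $L_x$, and in Case 2 we double more than $q-1$ labels.

\medskip
\textbf{Case 1: $x$ is reachable from the head of an external arc $h$ that is not on $P_x$.}
Split on $h$, and let $f=(a,b)\in L_x$.
The path $P_afQ_f$ avoids $h$, because it begins with $P_x$ and $x$ does not reach the tail of $h$.
On the other hand, the head of $h$ reaches $a$, so by~\eqref{eq:external} some $s$--$a$ path $P$ contains $h$.
The matchings $P_afQ_f$ and $PfQ_f$ show that $f$ is doubled.

\medskip
Assume from now on that Case 1 does not apply.
Then the external arcs of any $s$--$x$ path all lie on $P_x$.
After the strong components are contracted, the two paths have the same ends and one is contained in the other.
Thus
\begin{equation}\label{eq:unique}
\text{every $s$--$x$ path has the same external arcs as $P_x$.}
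\end{equation}
Let $Z$ be the set of vertices $u\notin\{x,t\}$ such that every $s$--$u$ path passes through $x$.
The path $P_x$ is disjoint from $Z$, and every arc that enters $Z$ has tail $x$.
A \emph{source} is a strong component of $D[Z]$ that no arc of $D[Z]$ enters.
Each source is entered by at least one arc of $D$, and all such arcs have tail $x$.

\medskip
\textbf{Case 2: some source $K$ is entered by only one arc $(x,c)$.}
Every path from $s$ to $K$ uses this arc, so $c$ is a child of $x$ and $K\subseteq T_c$.
The vertex $c$ has a second incoming arc, whose tail must lie in $K$.
Hence $K$ contains a cycle $C$.
Split on an arc of $C$.

Since $c$ is not heavy, more than $q$ labels have their tail outside $T_c$.
Let $f=(a,b)$ be one of them, and let $R=P_afQ_f$.
If $R$ avoids $K$, then the matchings $R$ and $R\cup C$ show that $f$ is doubled.
Otherwise $R$ uses the arc $(x,c)$.
As $c$ is not on $P_a$, it is on $Q_f$, so $f$ is the last label on the $s$--$c$ part of $R$.
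By~\eqref{eq:unique}, $f$ is then the last label on $P_c$.
So at most one of these labels is not doubled.

\medskip
\textbf{Case 3: every source is entered by at least two arcs.}
This includes the case $Z=\emptyset$.
We split the edges at $x$, where $s$ stands for the vertex $v$ of $G$.
Let $B$ consist of the edge of $M$ at $x$ and one entering arc of each source.
Let $A$ consist of the other edges at $x$.
Then $A$ is non-empty, and every source is entered by an arc of $A$ as well as by an arc of $B$.
Let $f=(a,b)\in L_x$.

We first find an $s$--$a$ path $P$ such that the matching $PfQ_f$ contains an edge of $A$.
Let $(x,c)$ be the arc by which $P_a$ leaves $x$.
If it is in $A$, take $P=P_a$.
Otherwise it enters a source $K$, which is also entered by an arc $e\in A$.
From the head of $e$, walk inside $K$ to $c$ and then along $P_a$ to $a$.
This walk avoids $P_x$, so $P_xe$ extends to an $s$--$a$ path $P$.

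We next do the same for $B$.
If $a\in Z$, then $a$ is reachable inside $Z$ from some source, and hence from the head of an arc $e\in B$.
Again $P_xe$ extends to an $s$--$a$ path $P$.
If $a\notin Z$, take an $s$--$a$ path $P$ that avoids $x$.
Since $x$ lies on $P_a$, the path $Q_f$ avoids $x$ by~\eqref{eq:external}.
So the matching $PfQ_f$ contains the edge of $M$ at $x$, which belongs to $B$.
Thus $f$ is doubled.

\medskip
The tree $T$ and the vertex $x$ are found by one search and a summation over subtrees.
Case 1 is tested by a backward search from $x$.
The set $Z$ is found by a search from $s$ that does not continue past $x$, and the sources by computing strong components.
All this takes time $\Oh m$.
\end{proof}

\begin{lemma}\label{lem:split}
In a trimmed non-terminal graph $G$ with $m$ edges, a split of type (I) or (II) can be found in time $\Oh m$.
\end{lemma}
\begin{proof}
Suppose that $G$ is disconnected.
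By Lemma~\ref{lem:dim}, $\Phi-1$ is additive over disjoint unions.
Every component $H$ satisfies $\Phi(H)-1=|E(H)|-|V(H)|+1\ge|E(H)|/3$, because it is a bundle or has minimum degree at least three.
Split on an edge of a component $H$ with the fewest edges, and let $G'$ be the union of the other components.
By additivity, the gain in $G$ exceeds the gain in $H$, which is non-negative, by $\Phi(G')-1\ge|E(G')|/3\ge m/6$.
So the split has type (I).

Now let $G$ be connected.
If all degrees on one side are at most $3m/4$, call that side $X$ and apply Lemma~\ref{lem:core}.
Otherwise some $x\in X$ and $y\in Y$ both have degree greater than $3m/4$.
The set $A$ of edges between them then has more than $m/2$ elements.
The set $B$ of other edges at $x$ is non-empty by Observation~\ref{obs:single}, since $G$ is not a bundle.
By the same observation, $A$ forms a component of $(G-B)^b$.
This bundle survives trimming by Lemma~\ref{lem:trim}(b) below, so the split has type (II).
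\end{proof}

\section{Trimming}

The following procedure is a version of Fink's first trimming phase~\cite[Lemma 7.3]{fink} in which parallel edges are kept.

\begin{lemma}\label{lem:trim}
A graph $G$ with $m$ edges can be turned into a trimmed graph $G^T$ in time $\Oh m$ so that the following hold.
\begin{enumerate}
\item[(a)] We have $\Phi(G^T)=\Phi(G)$, and there is a bijection $\M(G)\to\M(G^T)$ that preserves the encoded multisets.
\item[(b)] Every bundle that is a component of $G^b$ is a component of $G^T$.
\item[(c)] Only $\Oh{|V(G^\star)|}$ tree nodes are created. If $|V(G^T)|=|V(G)|$, then the procedure does nothing but delete edges.
\end{enumerate}
\end{lemma}
\begin{proof}
\textit{Step 1.}
Delete the edges that are not allowed.
For each isolated edge $e$, set $\rho:=\rho\join\eta(e)$ and delete $e$ with its ends.
This step satisfies (a).
By Observation~\ref{obs:single}, all degrees are now at least two.

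\smallskip
\textit{Step 2.}
Regard each vertex of degree two in $X$ as a link between the other ends of its two edges, and take a maximal acyclic set of links.
Each tree of $k\ge1$ links is a subtree $F$ of $G$ that has $k$ vertices of $X$, with all their edges, and $k+1$ vertices of $Y$.
Contract each such $F$ to a single vertex $z$ of $Y$, keeping parallel edges.

For $y\in V(F)\cap Y$, the forest $F-y$ has a unique perfect matching $M_y$: root $F$ at $y$ and match each vertex of $X$ to its only child.
A perfect matching of $G$ matches the $k$ vertices of $V(F)\cap X$ inside $F$.
So it covers exactly one vertex $y$ of $F$ by an edge outside $F$, and it contains $M_y$.
Conversely, a perfect matching of the contracted graph has one edge at $z$.
This edge came from some $y$, and the matching extends by $M_y$.
Discarding the edges of the contracted trees is therefore a bijection between perfect matchings, and we apply it to $M$.
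All remaining edges stay allowed.
Each contraction loses $2k$ edges and $2k$ vertices and keeps the number of components, so $\Phi$ is unchanged by Lemma~\ref{lem:dim}.

To preserve the encoding, we need for each $y\in V(F)\cap Y$ a product $S_y$ of the trees $\eta(e)$, $e\in M_y$.
Root $F$ at a fixed vertex of $Y$ and run a depth-first search.
Each $u\in V(F)\cap X$ has an upper and a lower edge.
The matching $M_y$ uses the upper edge if $u$ is an ancestor of $y$, and the lower edge otherwise.
A vertex $u$ that is not an ancestor of $y$ is either finished before $y$ is finished, or discovered after that moment.
Vertices of the first kind form a prefix of the postorder of $V(F)\cap X$, and those of the second kind form a suffix of its preorder.

Accordingly, we compute the products of the trees $\eta(e)$ over the upper edges for every path from the root, over the lower edges for every postorder prefix, and over the lower edges for every preorder suffix.
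Each of these arises from an earlier one by a single multiplication, and $S_y$ is a product of three of them.
So all the trees $S_y$ together cost $\Oh k$ time and nodes.
Finally, for each port $p$ with $\varphi(p)=y\in V(F)\cap Y$, set $\tau(p):=\tau(p)\join S_y$ and $\varphi(p):=z$.
An edge that came from $y$ now also carries the leaves encoded by $M_y$, so the step satisfies (a).

\smallskip
\textit{Step 3.}
Repeat Step 2 with $X$ and $Y$ exchanged.

\smallskip
We check that the result is trimmed.
Since the acyclic set was maximal, a vertex of $X$ that has degree two after Step 2 has a single neighbor.
By Observation~\ref{obs:single}, its component is a bundle.
The same holds for $Y$ after Step 3.
A component that is a bundle is never changed, because its links are loops; this also proves (b).
A vertex $z$ that replaces $y_0,\dots,y_k$ has degree $2+\sum_i(\deg y_i-2)\ge\max_i\deg y_i$, and the other remaining vertices keep their degrees.
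So Step 3 creates no new vertex of degree two in $X$, and the result is trimmed.

Each step takes time $\Oh m$.
It creates a constant number of nodes for each removed vertex and each updated port, and ports are updated only when vertices are removed.
This proves (c).
\end{proof}

\section{Storing graphs and visiting trees}

A copy of the graph on each level of the recursion would take too much space, so we keep one copy and undo the changes.

\begin{lemma}\label{lem:memory}
On a simple input graph $G^\star=(V,E)$ with a given perfect matching, Algorithm~\ref{alg:main} can be run in space $\Oh{|V|^2}$.
The work before the first call of \Enumerate takes time $\Oh{|E|}$, and a call on a graph with $m$ edges takes time $\Oh{m+1}$ apart from its recursive calls.
\end{lemma}
\begin{proof}
The global state consists of the list of current edges, the matching $M$, the pointer $\rho$, and the arrays $\varphi$ and $\tau$ indexed by $V$.
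A contracted vertex takes the name of one of the vertices it replaces.
The subroutines build adjacency lists from this state in time $\Oh m$.
They share one scratch area of size $\Oh{|E|}$ and reset the entries they use.
Tree nodes are allocated on a stack.
The initialization and the first trimming take time $\Oh{|E|}$.
A visit creates at most three nodes, which are released afterwards.

To pass from $G$ to \Trim{$G-A$}, change $M$ so that it contains an edge of $B$ (Lemma~\ref{lem:digraph}), delete $A$, and trim.
The call records the vertex of the split, the set $A$, the edges removed by trimming, and the old pointer $\rho$.
If trimming lowered the number of vertices, the call also records the values that $M$ and the entries $\varphi(p)$, $\tau(p)$ of all ports had just before trimming.

When the child returns, we reinsert the edges, restore the recorded values, and release the nodes created by trimming.
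If $M$ was not recorded, then the child's graph is a spanning subgraph of $G$, so the perfect matching that the child leaves in $M$ is also one of $G$.
We recover $B$ as the set of edges outside $A$ at the vertex of the split, discard the record, and treat $G-B$ in the same way.
All this takes time $\Oh m$.

At any moment, the sets of deleted edges recorded by the active non-terminal calls are non-empty and pairwise disjoint.
So these sets and the recursion stack take space $\Oh{|E|}$.
At most $|V|$ active calls have lowered the number of vertices.
By Lemma~\ref{lem:trim}(c), each of them holds $\Oh{|V|}$ further values and tree nodes, and the other non-terminal calls hold none.
The total is $\Oh{|E|+|V|^2}=\Oh{|V|^2}$.
\end{proof}

\begin{thebibliography}{10}

\bibitem{brand}
J.~van den Brand, L.~Chen, R.~Kyng, Y.~P. Liu, R.~Peng, M.~Probst Gutenberg, S.~Sachdeva, and A.~Sidford.
A deterministic almost-linear time algorithm for minimum-cost flow.
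In \emph{Proc.\ 64th FOCS}, 2023.

\bibitem{chen}
L.~Chen, R.~Kyng, Y.~P. Liu, R.~Peng, M.~Probst Gutenberg, and S.~Sachdeva.
Maximum flow and minimum-cost flow in almost-linear time.
In \emph{Proc.\ 63rd FOCS}, 2022.

\bibitem{fink}
J.~Fink.
Constant time enumeration of perfect bipartite matchings.
arXiv:2509.16135, 2025.

\bibitem{fukuda}
K.~Fukuda and T.~Matsui.
Finding all the perfect matchings in bipartite graphs.
\emph{Applied Mathematics Letters}, 7(1):15--18, 1994.

\bibitem{itai}
A.~Itai, M.~Rodeh, and S.~L. Tanimoto.
Some matching problems for bipartite graphs.
\emph{Journal of the ACM}, 25(4):517--525, 1978.

\bibitem{lp}
L.~Lov\'asz and M.~D. Plummer.
\emph{Matching Theory}.
Annals of Discrete Mathematics 29, North-Holland, 1986.

\bibitem{tarjan}
R.~Tarjan.
Depth-first search and linear graph algorithms.
\emph{SIAM Journal on Computing}, 1(2):146--160, 1972.

\bibitem{uno97}
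T.~Uno.
Algorithms for enumerating all perfect, maximum and maximal matchings in bipartite graphs.
In \emph{Proc.\ ISAAC 1997}, LNCS 1350, Springer, 1997.

\bibitem{uno01}
T.~Uno.
A fast algorithm for enumerating bipartite perfect matchings.
In \emph{Proc.\ ISAAC 2001}, LNCS 2223, Springer, 2001.

\bibitem{valiant}
L.~G. Valiant.
The complexity of computing the permanent.
\emph{Theoretical Computer Science}, 8(2):189--201, 1979.

\end{thebibliography}

\appendix
\section{List of symbols}

\begin{description}
\item[$G^\star$, $G^b$, $G^T$] The input graph, the subgraph of allowed edges of $G$, and the result of trimming $G$.
\item[$\varphi(p)$, $\tau(p)$] The current vertex and the tree of a port $p$.
\item[$\eta(e)$, $\rho$] The tree of an edge $e$, and the tree shared by all encoded matchings.
\item[$\Phi(G)$] The largest number of affinely independent perfect matchings of $G$.
\item[$\gamma$, $\gamma_0$] The gain of a split, and the gain of the split on the edge $\pi$ of Lemma~\ref{lem:removable}.
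\item[$D$] The digraph $D(G,M)$ for $\pi\in M$, with the end of $\pi$ replaced by $s$ and $t$.
\item[$L$, $Q_f$] The set of labels, and a path without labels from the head of $f$ to $t$.
\item[$P_u$, $T_u$] The $s$--$u$ path and the vertex set of the subtree of $u$ in the out-tree $T$.
\end{description}

\end{document}
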